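\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}

\newcommand{\al}{{\rm alph}}
\newcommand{\cR}{{\cal R}}
\newcommand{\tp}{\tilde p}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{property}[theorem]{Property}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{A proof of Billaud's conjecture\\on finite fixed points of morphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Settling a conjecture made by M.~Billaud in 1993, we prove that if a finite word over at least two letters is fixed by no morphism other than the identity, then one can erase all occurrences of a suitable letter and obtain a word with the same property. The conjecture was known for alphabets of at most four letters. Our proof holds for every alphabet. It associates with each set of letters whose erasure destroys the property a space of linear forms vanishing on the word, and shows that the dimension of this space is at least the number of letters in the set.
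\end{abstract}

\section{Introduction}

Fixed points of free monoid morphisms are a classical subject in Combinatorics on Words. The finite ones were described by T.~Head \cite{Head} (see also \cite{HammShallit}). Following \cite{ReidenbachSchneider}, a finite word $w$ is \textit{morphically primitive} if the identity is the only endomorphism $\varphi$ of $\al(w)^*$ such that $\varphi(w)=w$, where $\al(w)$ is the set of letters of $w$. Otherwise it is \textit{morphically imprimitive}. For instance $abba$ is morphically primitive, while $abab$ is fixed by $a\mapsto ab$, $b\mapsto\varepsilon$. Morphically primitive words are exactly the shortest generators of terminal-free erasing pattern languages, and exactly the words that admit an unambiguous nonerasing morphism \cite{FRS,ReidenbachSchneider}. They can be recognized in polynomial time by an algorithm of \v S.~Holub \cite{Holub}, and even in linear time \cite{KRRW}.

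For a letter $x$, let $\delta_x$ be the morphism that erases $x$ and fixes all other letters. The words $\delta_x(w)$, $x\in\al(w)$, are the \textit{heirs} of $w$. In 1993, M.~Billaud conjectured that a word whose heirs are all morphically imprimitive is itself morphically imprimitive \cite{Billaud}. The case of three letters was solved the same year by P.~Zimmermann (see \cite{LeveRichomme}). F.~Lev\'e and G.~Richomme showed that the conjecture is equivalent to a similar one on sets of words, and proved it when each of the morphisms fixing the heirs has only one expansive letter \cite{LeveRichomme}. S.~\L opaciuk and D.~Reidenbach studied the words whose heirs are all morphically imprimitive \cite{LR21}, and proved the conjecture for four letters \cite{LR22}. As far as we know, it has remained open for every larger alphabet; we refer to \cite{Lopaciuk} for a survey. In this paper we prove it in full.

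\begin{theorem}\label{T:main}
Every morphically primitive word containing at least two distinct letters has a morphically primitive heir.
\end{theorem}

An immediate induction shows that every morphically primitive word can be built letter by letter.

\begin{corollary}
The letters of a morphically primitive word $w$ can be enumerated as $a_1,\ldots,a_n$ in such a way that, for every $k$ with $1\le k\le n$, the projection of $w$ on $\{a_1,\ldots,a_k\}$ is morphically primitive.
\end{corollary}

The idea is a dimension count. A morphically imprimitive heir can be desubstituted, and this gives linear relations between the numbers of occurrences of letters in $w$. We show that $k$ such heirs of a morphically primitive word force $k$ independent relations. A word over $n$ letters satisfies only $n-1$ independent relations, and the theorem follows.

Three ingredients come from earlier work. Lemma~\ref{L:head} is Head's description of fixed points. The construction of Section~\ref{sec:obstruction} is a variant of Holub's algorithm, which we interrupt before its end. Giving numerical values to letters and following the sums of prefixes is a technique used for word equations, notably by A.~Saarela \cite{Saarela}. Everything we need is proved below.

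Here is the plan. Section~\ref{sec:heights} introduces reductions and their heights. Section~\ref{sec:dimension} states the dimension bound and starts the study of a minimal counterexample to it. Section~\ref{sec:obstruction} locates an obstruction to the desubstitution of $w$, and Section~\ref{sec:overrun} describes how the erasure of a letter can remove this obstruction. Section~\ref{sec:forms} builds some additional relations, and Section~\ref{sec:count} ends the proof.

\section{\label{sec:heights}Reductions and heights}

Our notation is the usual one \cite{Lothaire}. The number of occurrences of a letter $a$ in a word $s$ is $|s|_a$, and $\Psi(s)=(|s|_a)_a$ is the Parikh vector of $s$. Two words are \textit{anagrams} if they have the same Parikh vector. For a set $M$ of letters, $\delta_M$ erases the letters of $M$. The \textit{positions} of $s$ are the integers $0,\ldots,|s|$, seen as places between letters. Thus two positions are \textit{next to} an occurrence of a letter, one \textit{before} it and one \textit{after} it. From now on, \textit{primitive} always means morphically primitive.

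\begin{definition}
A \textit{reduction} of a non-empty word $s$ consists of a non-empty set $M\subseteq\al(s)$ and of words $\varphi(a)\in M^*aM^*$, for $a\in\al(s)\setminus M$, such that $s=\varphi(\delta_M(s))$. The letters of $M$ are \textit{mortal} and the other ones are \textit{anchors}. The factors $\varphi(a)$ of this factorization of $s$ are its \textit{blocks}. An anchor $a$ is \textit{neutral} if $\varphi(a)=a$, and \textit{absorbing} otherwise.
\end{definition}

\begin{lemma}[\cite{Head}]\label{L:head}
A non-empty word is imprimitive if and only if it has a reduction.
\end{lemma}

\begin{proof}
A reduction, extended by $\varphi(m)=\varepsilon$ for $m\in M$, is a morphism fixing the word. Conversely let $\varphi$ be a morphism other than the identity fixing $s$. All words $\varphi^k(a)$ are factors of $s$, so some positive power $\psi$ of $\varphi$ is idempotent. It is not the identity, since otherwise $\varphi$ would be a permutation of the letters fixing $s$. Let $M$ be the set of letters erased by $\psi$. For $a\notin M$ we have $\psi(\psi(a))\ne\varepsilon$, so $\psi(a)$ contains a letter outside $M$. As $\delta_M(\psi(s))=\delta_M(s)$, it contains exactly one occurrence of such a letter, and this letter is $a$. Finally $M\neq\emptyset$ as $\psi$ is not the identity.
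\end{proof}

Until the end of Section~\ref{sec:count}, $w$ is a primitive word and $A=\al(w)$ has at least two elements. We fix a total order $\prec$ on $A$ such that $|w|_a<|w|_b$ implies $a\prec b$.

A letter $y$ is \textit{critical} if $\delta_y(w)$ is imprimitive. For each critical letter $y$ we fix a reduction of $\delta_y(w)$, and we speak of $y$-anchors, $y$-blocks, and so on. Let $M_y$ be its set of mortal letters and let $N_y=M_y\cup\{y\}$. Thus the $y$-anchors are the letters outside $N_y$. We may and do assume that
\begin{equation}\label{eq:least}
\mbox{the anchor of a block is the $\prec$-least letter of this block.}
\end{equation}
Indeed, if the least letter $m$ of $\varphi(a)$ is not $a$, then $|w|_m\le|w|_a$. Hence $m$ occurs once in $\varphi(a)$ and in the block of no other anchor, and the roles of $a$ and $m$ can be exchanged.

A \textit{form} is a map $\rho:A\to\mathbb{R}$, extended additively to words. Its \textit{height} $\rho[i]$ at a position $i$ of $w$ is its value on the prefix of length $i$ of $w$. For a critical letter $y$ and $m\in M_y$, define the form $\rho_{y,m}$ by
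$$\rho_{y,m}(m)=1,\qquad \rho_{y,m}(a)=-|\varphi(a)|_m \mbox{ for each $y$-anchor $a$},\qquad \rho_{y,m}(b)=0 \mbox{ for } b\in N_y\setminus\{m\}.$$
Let $\cR_y$ be the span of these forms, and let $H_y[i]$ be the vector $(\rho_{y,m}[i])_{m\in M_y}$. Each position of $w$ projects on a position of $\delta_y(w)$, which is either a boundary of a block or inside a block. In the first case we call it a \textit{$y$-cut}. Vectors are compared coordinatewise, and $H>0$ means $H\ge0$ and $H\neq0$. The first two items below follow directly from the definitions.

\begin{property}\label{P:heights}
Let $y$ be a critical letter.
\begin{enumerate}
\item If $i$ is a $y$-cut, then $H_y[i]=0$. If $i$ is inside a block and before its anchor, then $H_y[i]=\Psi(\beta)>0$, where $\beta$ is the part of the block before $i$. If $i$ is inside a block and after its anchor, then $H_y[i]=-\Psi(\beta)<0$, where $\beta$ is the part of the block after $i$. In both cases we call $\beta$ the \emph{remainder} of $y$ at $i$. It is a non-empty word over $M_y$.
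\item If $a$ is a $y$-anchor, then $H_y$ takes the same nonnegative value before all occurrences of $a$, and the same nonpositive value after them.
\item Say that $y$ \emph{touches} a letter $a$ if some position next to an occurrence of $a$ is not a $y$-cut. Then $y$ touches $y$. For $a\ne y$ the following are equivalent: $y$ touches $a$; the letter $a$ is mortal or absorbing for $y$; $\rho(a)\ne0$ for some $\rho\in\cR_y$.
\end{enumerate}
\end{property}

In the last item, the equivalences are clear. If $y$ did not touch $y$, then adding $y$ as a neutral anchor would give a reduction of $w$.

\begin{example}\label{E:small}
Suppose that all letters of a word occur exactly twice. A block of length at least two then gives a repeated factor of length two. Hence $w=abcacb$ and its heir $bccb$ are primitive. The letters $b$ and $c$ are critical, since $\delta_b(w)=(ac)(ac)$ and $\delta_c(w)=(ab)(ab)$. With $a\prec b\prec c$, the successive heights of $\rho_{b,c}$ are $0,-1,-1,0,-1,0,0$, and those of $\rho_{c,b}$ are $0,-1,0,0,-1,-1,0$.
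\end{example}

\section{\label{sec:dimension}A dimension bound}

\begin{definition}
For a set $X$ of critical letters, let $V(X)$ be the space of forms $\rho$ such that:
\begin{itemize}
\item $\rho[i]=0$ whenever $i$ is a $y$-cut for all $y\in X$;
\item if $a$ is a $y$-anchor for all $y\in X$, then $\rho$ has the same height before all occurrences of $a$.
\end{itemize}
\end{definition}

Observe that $\cR_y\subseteq V(X)$ for $y\in X$, that $V(X')\subseteq V(X)$ for $X'\subseteq X$, and that $V(\emptyset)=\{0\}$.

\begin{proposition}\label{P:dim}
For every set $X$ of critical letters, $\dim V(X)\ge\#X$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{T:main} from Proposition~\ref{P:dim}]
The position $|w|$ is always a cut, so $\rho(w)=0$ for all $\rho\in V(X)$. Hence $\#X\le\dim V(X)\le\#A-1$, and some letter is not critical.
\end{proof}

We prove Proposition~\ref{P:dim} by contradiction. \textit{Until the end of Section~\ref{sec:count}, $X$ is a counterexample which is minimal for inclusion.} It is not empty. We put
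$$V=V(X),\qquad Z=\bigcup_{y\in X}M_y .$$
By minimality, for each non-empty subset $S$ of $X$,
\begin{equation}\label{eq:codim}
\dim V-\dim V(X\setminus S)\le \#S-1 .
\end{equation}

A \textit{test} is a linear functional on $V$. For $K\subseteq A$, the \textit{tests at $K$} are the linear combinations of the functionals $\rho\mapsto\rho[i]$, where $i$ is next to an occurrence of a letter of $K$. They include $\rho\mapsto\rho(a)$ for $a\in K$. The \textit{rank} of a subspace $U$ of $V$ on a family of tests is the dimension of the span of their restrictions to $U$. We will constantly use the following fact of linear algebra. If $U'\subseteq U$ and a family ${\cal T}_1$ vanishes on $U'$, then the rank of $U$ on ${\cal T}_1\cup{\cal T}_2$ is at least the rank of $U$ on ${\cal T}_1$ plus the rank of $U'$ on ${\cal T}_2$.

Let $S(K)$ be the set of letters of $X$ that touch some letter of $K$.

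\begin{lemma}\label{L:rank}
If $S(K)\ne\emptyset$, then $V$ has rank at most $\#S(K)-1$ on the tests at $K$. This remains true if one adds the differences of heights before two occurrences of a letter which is a $y$-anchor for all $y\in X\setminus S(K)$.
\end{lemma}

\begin{proof}
All these tests vanish on $V(X\setminus S(K))$, so \eqref{eq:codim} applies.
\end{proof}

\begin{lemma}\label{L:basic}\leavevmode
\begin{enumerate}
\item\label{B:const} If $a\notin Z$, then each form of $V$ has the same height before all occurrences of $a$.
\item\label{B:two} Each letter $x$ of $X$ is touched by at least two other letters of $X$. In particular $\rho(x)\neq0$ for some $\rho\in V$, whereas $\rho(x)=0$ for all $\rho\in\cR_x$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:codim}, $V=V(X\setminus\{a\})$ for every letter $a$. If $a\notin Z$, it is an anchor for all letters of $X\setminus\{a\}$, which gives the first item.

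As $x$ touches $x$, the space $\cR_x$ has rank at least $1$ on the tests at $\{x\}$. By Lemma~\ref{L:rank}, some $y\in X\setminus\{x\}$ touches $x$. The test $\rho(x)$ vanishes on $\cR_x$ but not on $\cR_y$. So $V$ has rank at least $2$ on the tests at $\{x\}$, and $\#S(\{x\})\ge3$.
\end{proof}

Reversing $w$ changes the heights of the forms of $V$ into their opposites. So each statement below has a mirror version, which we use freely.

\section{\label{sec:obstruction}Origin of an obstruction}

Let $E\subseteq A$. A \textit{gap} is a maximal run in $w$ of letters outside $E$. Consider an occurrence of a letter outside $E$. Suppose that some letter of $E$ occurs to its left, and let $as$ be the factor going from the nearest such letter $a$ to this occurrence, both included. The occurrence is \textit{left-determined} if every occurrence of $a$ in $w$ is followed by $s$. In this case, the occurrences that end these copies of $s$ are said to be \textit{linked}. An occurrence of the first gap with no letter of $E$ to its left is not left-determined. \textit{Right-determined} occurrences, and links between them, are defined symmetrically.

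A \textit{class} is a class of the equivalence relation generated by both kinds of links. An occurrence is \textit{uncovered} if its class contains an occurrence which is not left-determined and an occurrence which is not right-determined. All these notions are relative to $E$. In a gap, the left-determined occurrences form a prefix and the right-determined ones form a suffix.

\begin{lemma}\label{L:mono}
Consider two occurrences in the same gap. If the class of the right one contains an occurrence which is not right-determined, so does the class of the left one.
\end{lemma}

\begin{proof}
Number the occurrences in $w$ from left to right. It suffices to consider two consecutive ones, $i$ and $i+1$. Assume that the whole class of $i$ is right-determined. Let $C$ be the set of those $j$ in this class such that $j+1$ carries the same letter as $i+1$. For $j\in C$, the occurrence $j+1$ is right-determined, and any occurrence linked to $j+1$ is of the form $k+1$ with $k$ linked to $j$. So the class of $i+1$ is contained in $C+1$, and it is entirely right-determined.
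\end{proof}

\begin{lemma}\label{L:uncovered}
If $E\ne A$, then some occurrence is uncovered.
\end{lemma}

\begin{proof}
Assume not. Color an occurrence of a letter outside $E$ white if its whole class is left-determined, and black otherwise. Black occurrences are then right-determined. By the mirror of Lemma~\ref{L:mono}, they form a suffix of each gap. Linked occurrences have the same color. Hence, for $a\in E$, the white run that follows an occurrence of $a$ is a word $r_a$ depending only on $a$, and the black run that precedes it is a word $\ell_a$ depending only on $a$. No white occurrence precedes the first letter of $E$ in $w$, and no black one follows the last. So the blocks $\ell_a a r_a$ give a reduction of $w$, a contradiction.
\end{proof}

We now construct a particular set $E$. Start with $E=\emptyset$, and consider the $\prec$-least letter having an uncovered occurrence. If it is not in $Z$, add it to $E$ and repeat. If it is in $Z$, stop and call it $z$. At each stage $E\cap Z=\emptyset$ and $Z\ne\emptyset$, so Lemma~\ref{L:uncovered} applies, and the process ends with some letter $z\in Z$. \textit{From now on, $E$ is the final set.} Its letters are anchors for all letters of $X$, except that $a$ is not an $a$-anchor. By Lemma~\ref{L:basic}(\ref{B:const}), each form of $V$ has the same height before any two occurrences of the same class.

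Choose two occurrences $i_1$ and $i_2$ of $z$ in the same class, with $i_1$ not left-determined and $i_2$ not right-determined. Let $p$ be the position where the left-determined prefix of the gap of $i_1$ ends. Let $q$ be the position where the right-determined suffix of the gap of $i_2$ begins. Let $W_1$ be the factor between $p$ and $i_1$, let $W_2$ be the factor between $i_2$ and $q$, and put $W=W_1zW_2$. The word $W$ need not be a factor of $w$, but
\begin{equation}\label{eq:W}
\rho[q]-\rho[p]=\rho(W)\qquad\mbox{for all }\rho\in V.
\end{equation}
By Lemma~\ref{L:mono} and its mirror, the occurrences forming $W_1$ and $W_2$ are uncovered. Hence
\begin{equation}\label{eq:min}
z \mbox{ is the $\prec$-least letter of } W.
\end{equation}

\begin{definition}
A letter $y\in X$ \textit{overruns} $p$ if $H_y[p]<0$, and it \textit{overruns} $q$ if $H_y[q]>0$.
\end{definition}

Let $y\in X$ be such that $z\in M_y$. The vector $H_y$ is the same before $i_1$ and before $i_2$. So either the $y$-block containing $i_1$ has its anchor to the left of $i_1$, or the $y$-block containing $i_2$ has its anchor to the right of $i_2$, but not both. Let $X_p$ and $X_q$ be the corresponding sets of letters $y$. They are disjoint, and
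$$X_p\cup X_q=\{y\in X\mid z\in M_y\}\ne\emptyset.$$
By \eqref{eq:least} and \eqref{eq:min}, the anchor in question cannot lie in $W_1$ or $W_2$. This gives the next property.

\begin{property}\label{P:Xp}
A letter $y$ of $X_p$ overruns $p$, and its remainder at $p$ begins with $\delta_y(W_1z)$. A letter $y$ of $X_q$ overruns $q$, and its remainder at $q$ ends with $\delta_y(zW_2)$. In both cases the remainder contains $z$.
\end{property}

\section{\label{sec:overrun}Letters that overrun the obstruction}

In this section we assume that some letter overruns $p$. Then $p\ne0$, so the gap of $i_1$ is preceded by a letter $e\in E$. Let $\gamma$ be the factor between this letter and $p$, and let $v$ be the first letter of $W$. By the choice of $p$, every occurrence of $e$ is followed by $\gamma$, and some occurrence of $e\gamma$ is not followed by $v$. Let $\tp$ be the position where it ends. We have $\rho[\tp]=\rho[p]$ for all $\rho\in V$. In particular $\tp\ne|w|$, so $\tp$ is followed by a letter $u\ne v$.

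The suffixes of $w$ starting at $p$ and $\tp$ are the two \textit{branches}. For $c\in\{u,v\}$, we write $\bar c$ for the other letter of $\{u,v\}$. We say that $u$ and $v$ are \textit{swapped} if the branches begin with $v^iu$ and $u^jv$ for some $i,j\ge1$. When some letter overruns $q$, the mirror objects are denoted $f$, $\gamma'$, $u'$ and $v'$.

For instance, in Example~\ref{E:small} with $E=\{a\}$, the first occurrence of $b$ is uncovered. It gives $p=1$, $\tp=4$, $e=a$ and $\gamma=\varepsilon$, and the letters $v=b$ and $u=c$ are swapped.

\begin{lemma}\label{L:kinds}
A letter $y$ that overruns $p$ is of exactly one of the following kinds.
\begin{description}
\item[First kind.] We have $y\in\{u,v\}$, and $y$ has the same remainder $\beta$ at $p$ and $\tp$. This word begins with $\bar y$, and one branch begins with $y^j\bar y$ for some $j\geq1$.
\item[Second kind.] We have $y=e$. The remainders $\beta$ and $\tilde\beta$ of $e$ at $p$ and $\tp$ are anagrams and are prefixes of the two branches, so that $u,v\in M_e$. Each occurrence of $e$ is inside an $e$-block, after its anchor, with a remainder which is an anagram of $\gamma\beta$. No $e$-block has two occurrences of $e$ inside it.
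\end{description}
\end{lemma}

\begin{proof}
Assume that $e\gamma$ contains a $y$-anchor, which is the case when $y\ne e$. The last such anchor determines both the block and the place in this block of $p$ and of $\tp$. So the two remainders are equal to a same word $\beta$, and both branches begin with $\beta$ once $y$ is erased. As $u\ne v$, the letter $y$ is of the first kind.

Otherwise $y=e$ and $\gamma\in M_e^*$. By Lemma~\ref{L:basic}(\ref{B:const}), $H_e$ equals $H_e[p]-\Psi(\gamma)<0$ next to every occurrence of $e$. Two occurrences of $e$ inside one block would have the same remainder, so $ee$ would be a factor of $w$. Then $e$ would be neutral for all other letters of $X$, contrary to Lemma~\ref{L:basic}(\ref{B:two}). The description of the second kind follows. The two kinds exclude each other since $u,v\in M_e$ implies $e\notin\{u,v\}$.
\end{proof}

Let us note three consequences. First, if $u$ and $v$ both overrun $p$, then they are swapped. Second, a letter $y$ that overruns $p$ has an occurrence next to which $H_y<0$, and a letter $y$ that overruns $q$ has an occurrence next to which $H_y>0$. Therefore
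\begin{equation}\label{eq:side}
\mbox{a letter that overruns $p$ and is of the second kind does not overrun $q$.}
\end{equation}
Third, suppose that $e$ is of the second kind and let $c\in\{u,v\}$. Both $\beta$ and $\tilde\beta$ contain $c$. Let $t_c$ be the prefix that precedes the first $c$ in the branch beginning with $\bar c$.

\begin{property}\label{P:t}
The word $t_c$ is a word over $M_e\setminus\{c\}$ that begins with $\bar c$. On $V$, the test $\rho(t_c)$ is the difference of the heights before two occurrences of $c$. The space $\cR_e$ has rank $2$ on the two tests formed by $\rho(t_c)$ and the height before $e$.
\end{property}

For the last assertion, observe that $\rho_{e,c}$ vanishes on $t_c$ and has a negative height before $e$, while $\rho_{e,\bar c}(t_c)>0$.

\begin{lemma}\label{L:swap}
Assume that some letter $x$ of the first kind overruns $p$, and that $u$ and $v$ are swapped. Then $u,v\in Z$. For each $y\in X\setminus\{u,v\}$, the letters $u$ and $v$ are both neutral or both mortal for $y$.
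\end{lemma}

\begin{proof}
A form $\rho\in V$ has heights $\rho[p]$ and $\rho[p]+i\rho(v)$ before two occurrences of $u$. So if its height before $u$ is constant, then $\rho(v)=0$. The same holds with $u$ and $v$ exchanged. We have $\bar x\in M_x$ and $\rho_{x,\bar x}(\bar x)=1$, so $x\in Z$ by Lemma~\ref{L:basic}(\ref{B:const}). If $u$ is a $y$-anchor, then all forms of $\cR_y$ vanish on $v$. Thus $v$ is a neutral $y$-anchor, and by the same argument so is $u$. The case where $v$ is a $y$-anchor is symmetric.
\end{proof}

The next two lemmas show that few letters can touch a letter that overruns $p$.

\begin{lemma}\label{L:touch1}
Let $x$ be a letter of the first kind that overruns $p$, with remainder $\beta$. If $y\in X\setminus\{x\}$ touches $x$, then one of the following holds:
\begin{enumerate}[(i)]
\item $\al(\beta)\subseteq N_y$;
\item $y=\bar x$, and $u$ and $v$ are swapped;
\item $y=e$, and $e$ overruns $p$ and is of the second kind.
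\end{enumerate}
\end{lemma}

\begin{proof}
Assume that $\beta$ contains a $y$-anchor, and let $b$ be the first one. Let $s$ and $\tilde s$ be the prefixes of the two branches that precede the corresponding occurrences of $b$, where $s$ is taken in the branch beginning with $x$. Then $\delta_x(s)=\delta_x(\tilde s)\in N_y^*$. As $b$ is a $y$-anchor, $\rho(s)=\rho(\tilde s)$ for all $\rho\in\cR_y$. One of these forms does not vanish on $x$, so $|\tilde s|_x=|s|_x\ge1$. Hence $s$ and $\tilde s$ are anagrams, and $\tilde s$ begins with $tx$ for a word $t$ over $N_y\setminus\{x\}$ that begins with $\bar x$.

If $x$ is a $y$-anchor, then $\rho(t)=0$ for all $\rho\in\cR_y$. So $t\in y^+$, and (ii) holds.

Assume now that $x\in M_y$. If $H_y[p]\ge0$, then $\delta_y(s)$ and $\delta_y(\tilde s)$ are both suffixes of the part of the $y$-block of $b$ that precedes $b$. Being anagrams, they are equal. As $s$ begins with $x$ and $\tilde s$ begins with $\bar x$, we get $y=\bar x$ and $t\in y^+$, so (ii) holds. If $H_y[p]<0$, then $y$ overruns $p$, and Lemma~\ref{L:kinds} gives (ii) or (iii).
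\end{proof}

\begin{lemma}\label{L:touch2}
Assume that $e\in X_p$ is of the second kind, with remainder $\beta$ at $p$. If $y\in X\setminus\{e\}$ touches $e$, then $\al(\gamma\beta)\subseteq N_y$.
\end{lemma}

\begin{proof}
Let $E'\subset E$ be the set that had been constructed when $e$ was added. Relative to $E'$, the letter $e$ is the least one with an uncovered occurrence. Choose such an occurrence $j$ which is not left-determined relative to $E'$. It lies inside an $e$-block, after an occurrence of its anchor $m$. The letters between them belong to $M_e$, hence not to $E$. This block contains $z$ by Property~\ref{P:Xp}, so $m\prec z$. Let $mg$ be the factor going from this occurrence of $m$ to $j$, with $j$ excluded. Observe that
\begin{equation}\label{eq:notall}
\mbox{some occurrence of $e$ is not preceded by $mg$.}
\end{equation}
Indeed, otherwise all occurrences of $e$ would have the same remainder, whereas $\gamma\beta\ne\gamma\tilde\beta$.

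We claim that there is a factor $s$, which begins with the last letter $a$ of $E$ occurring before $j$ and ends with our occurrence of $m$, such that every occurrence of $a$ starts a copy of $s$. If $m\in E$, take $s=a=m$. Otherwise, as $m\prec z$, our occurrence of $m$ is not uncovered relative to $E$. It is not right-determined by \eqref{eq:notall}. So it is left-determined, which is the claim.

Suppose that every occurrence of $a$ starts a copy of $sge$. Then $|w|_a\le|w|_e$, and this inequality is strict by \eqref{eq:notall}. So $a\prec e$. If $a\in E'$, then $j$ is left-determined relative to $E'$, which is false. If $a\notin E'$, then relative to $E'$ our occurrence of $a$ is in the gap of $j$ and is not uncovered. By Lemma~\ref{L:mono} its class contains an occurrence which is not right-determined, so it is left-determined. Since every $a$ starts a copy of $sge$, the occurrence $j$ is again left-determined, which is false.

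Hence some copy of $s$ is not followed by $ge$. The $e$-block of its last letter $m$ has no $e$ inside it, because the place of $e$ in this block is imposed by the length of the remainder. Thus $w$ has factors $sgeg'$ and $sgg'$, where $g'$ is an anagram of $\gamma\beta$. Each form of $V$ has the same height at the beginning of both, since $a\in E$. If $g'$ contained a $y$-anchor, comparing the heights before its two corresponding occurrences would give $\rho(e)=0$ for all $\rho\in\cR_y$. Then $y$ would not touch $e$.
\end{proof}

\section{\label{sec:forms}Two more forms}

Up to now we have only used the forms of the spaces $\cR_y$. When a letter is of the second kind, we need further elements of $V$. They are obtained by counting a set of occurrences in two ways.

\begin{lemma}\label{L:tau}
Assume that $e$ overruns $p$ and is of the second kind. Let $y\in X\setminus\{e\}$ be such that $u,v\in M_y$, and let $c\in\{u,v\}$. There exist $\tau_1,\tau_2\in V$ whose span has rank $2$ on the tests at $\{c\}$, and such that:
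\begin{itemize}
\item they vanish on each letter which is absorbing neither for $e$ nor for $y$;
\item their heights vanish at each position which is both an $e$-cut and a $y$-cut.
\end{itemize}
\end{lemma}

\begin{proof}
On the set of occurrences of $u$ and $v$ in $w$, consider the least equivalence relation that identifies two occurrences when
\begin{enumerate}[(a)]
\item they have the same place in two $e$-blocks with the same anchor, or
\item they have the same place in two $y$-blocks with the same anchor, or
\item they have the same place in the two copies of $\gamma$ that end at $p$ and $\tp$.
\end{enumerate}
Call its equivalence classes \textit{types}. All occurrences of a type carry the same letter.

Let $\kappa$ be a type and let $x\in\{e,y\}$. For an $x$-anchor $a$, let $n^\kappa_x(a)$ be the number of occurrences of type $\kappa$ in an $x$-block with anchor $a$. This is well defined by (a) and (b). Put $n^\kappa_x(a)=0$ for the other letters, so that $n_x^\kappa$ is a form. Let $G_x^\kappa[i]$ be the number of occurrences of type $\kappa$ before the position $i$, minus $n_x^\kappa[i]$. As in Property~\ref{P:heights}, $G_x^\kappa[i]$ is zero at an $x$-cut. Elsewhere it is the number of occurrences of type $\kappa$ in the remainder of $x$ at $i$, with the sign of $H_x[i]$. In particular it depends only on the anchor of the $x$-block and on the place of $i$ in this block.

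Define $\tau_\kappa=n^\kappa_y-n^\kappa_e$. Then
$$\tau_\kappa[i]=G_e^\kappa[i]-G_y^\kappa[i].$$
Hence $\tau_\kappa$ belongs to $V$ and has the two vanishing properties of the statement.

As $e\in E$, the heights of $\tau_\kappa$ agree at corresponding positions of the two copies of $\gamma$, ends included. So do the values of $G_y^\kappa$, because $e$ is a $y$-anchor and because of (c). Therefore so do the values of $G_e^\kappa$. At $p$ and $\tp$, this says that the remainders $\beta$ and $\tilde\beta$ of $e$ contain the same number of occurrences of each type.

Let $\kappa$ be the type of the occurrence of $c$ that begins one branch, and let $\kappa'$ be the type of the occurrence of $\bar c$ that begins the other. Assume that $\lambda\tau_\kappa+\lambda'\tau_{\kappa'}$ has height zero before every occurrence of $c$. Before these occurrences, the function
$$F=\lambda G_e^\kappa+\lambda'G_e^{\kappa'}$$
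coincides with $\lambda G_y^\kappa+\lambda'G_y^{\kappa'}$. So its value before an occurrence of $c$ is preserved by each of the identifications (a), (b) and (c). It is therefore the same before all occurrences of type $\kappa$.

The remainder that begins with $\bar c$ contains an occurrence of type $\kappa$. Let $k\ge1$ be the number of occurrences of type $\kappa'$ that precede the first one in this remainder. Before it, $F$ equals $F[p]+k\lambda'$. Before the occurrence of $c$ that begins the other branch, $F$ equals $F[p]$. Hence $\lambda'=0$.

Finally $y\notin\{e,u,v\}$, so $y$ does not overrun $p$ and $G_y^\kappa[p]\ge0$. As $G_e^\kappa[p]<0$, we have $\tau_\kappa[p]=\tau_\kappa[\tp]<0$, and $\lambda=0$. We take $\tau_1=\tau_\kappa$ and $\tau_2=\tau_{\kappa'}$.
\end{proof}

\section{\label{sec:count}Proof of Proposition~\ref{P:dim}}

We now choose a set $K$ of letters for which Lemma~\ref{L:rank} fails. Put $K_p=X_p\cup\{u,v\}$ if $X_p$ contains a letter of the first kind and $u$ and $v$ are swapped, and $K_p=X_p$ otherwise. Define $K_q$ symmetrically, and let
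$$K=K_p\cup K_q,\qquad S=S(K).$$
If $K_p$ contains both $u$ and $v$, then the hypotheses of Lemma~\ref{L:swap} hold.

When $X_p\ne\emptyset$, we choose a \textit{leader} $x$ of $p$. It is $e$ if $e$ belongs to $X_p$ and is of the second kind, and it is any letter of $X_p$ otherwise. By Lemma~\ref{L:kinds} and Property~\ref{P:Xp}, the remainder of $x$ at $p$ contains $z$ and all letters of $K_p\setminus\{x\}$.

We say that $e$ is \textit{stray} if it overruns $p$ and is of the second kind, while $X_p\neq\emptyset$ and $e\notin X_p$. In this case $e\notin X_q$ by \eqref{eq:side}, so that $z$ is an $e$-anchor. The leader of $q$ and the possibly stray letter $f$ are defined symmetrically.

\begin{lemma}\label{L:S}
The set $S$ contains $X_p\cup X_q$. Each of its elements belongs to $K\cup\{z\}$ or is stray.
\end{lemma}

\begin{proof}
The first assertion holds because each letter of $X$ touches itself. Let $y$ touch a letter of $K_p$, with $y\notin K_p$. By Lemma~\ref{L:swap}, $y$ touches a letter $x$ of $X_p$. The remainder of $x$ at $p$ contains $z$. By Lemmas~\ref{L:touch1} and~\ref{L:touch2}, either $y$ is stray or $z\in N_y$. In the latter case $y=z$ or $y\in X_p\cup X_q$. The argument for $K_q$ is symmetric.
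\end{proof}

\begin{lemma}\label{L:leader}
Let $x$ be a leader and let $L$ be a set of letters containing $x$. Put $r=\#((L\cap M_x)\cup\{z\})$. On the tests at $L$, the space $\cR_x$ has rank at least $r$ and $V$ has rank at least $r+1$.
\end{lemma}

\begin{proof}
The forms $\rho_{x,a}$, $a\in L\cap M_x$, are dual to the tests $\rho(a)$, $a\in L\cap M_x$. If $z\notin L$, then $\rho_{x,z}$ vanishes on these tests and has a non-zero height next to an occurrence of $x$. The test $\rho(x)$ vanishes on $\cR_x$ but not on $V$, by Lemma~\ref{L:basic}(\ref{B:two}).
\end{proof}

\subsection{When no letter is stray}

Here $\#S\le\#(K\cup\{z\})$. By Lemma~\ref{L:rank}, the rank of $V$ on the tests at $K$ is less than $\#(K\cup\{z\})$. We reach a contradiction in five steps.

\medskip\noindent
\textbf{Step 1.} \textit{No leader $x$ satisfies $K\subseteq N_x$.}

Otherwise Lemma~\ref{L:leader} gives a rank at least $\#(K\cup\{z\})$. In particular $X_p$ and $X_q$ are both non-empty. Let $x$ and $x'$ be the leaders of $p$ and $q$. They are distinct, and different from $z$.

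\medskip\noindent
\textbf{Step 2.} \textit{The letters $x$ and $x'$ touch each other.}

By symmetry, assume that $x$ does not touch $x'$. The tests at $\{x'\}$ then vanish on $\cR_x$. Let $J=K\setminus(N_x\cup\{x'\})$. It is a subset of $K_q\setminus\{x'\}$, hence of $\{u',v'\}$ and of $M_{x'}$, and $z\notin J$. We claim that $\cR_{x'}$ has rank at least $\#J+1$ on the tests at $K$ that vanish on $\cR_x$.

If all letters of $J$ are neutral for $x$, this follows from Lemma~\ref{L:leader} with $L=J\cup\{x'\}$. Otherwise some $c\in J$ is absorbing for $x$. If $J\cup\{x'\}$ contained both $u'$ and $v'$, we would have $x\notin\{u',v'\}$, and Lemma~\ref{L:swap} would be contradicted. So $J=\{c\}$, and $x'=f$ is of the second kind. The mirror of Property~\ref{P:t} gives two tests at $K$ on which $\cR_{x'}$ has rank $2$. Both vanish on $\cR_x$, since $c$ is an $x$-anchor. This proves the claim.

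The test $\rho(x')$ vanishes on $\cR_x$ and on $\cR_{x'}$, but not on $V$. So $V$ has rank at least $\#J+2$ on the tests at $K$ that vanish on $\cR_x$. By Lemma~\ref{L:leader}, its rank on all tests at $K$ is at least
$$\#J+2+\#((K\cap M_x)\cup\{z\})=\#(K\cup\{z\}),$$
a contradiction.

\medskip\noindent
\textbf{Step 3.} \textit{Each of $x$ and $x'$ is an absorbing anchor for the other. The remainders of $x$ at $p$ and of $x'$ at $q$ are words over $M_x\cap M_{x'}$. So is $\gamma$ if $x$ is of the second kind, and so is $\gamma'$ if $x'$ is of the second kind.}

Assume that $x'\in M_x$. Then $x'\notin E$, so $x'$ is of the first kind. Either $K_q=\{x'\}$, or $K_q=\{u',v'\}$. In the latter case $x\in\{u',v'\}$, or Lemma~\ref{L:swap} shows that $u',v'\in M_x$. In all cases $K\subseteq N_x$, contrary to Step~1. So $x'\notin M_x$, and symmetrically $x\notin M_{x'}$. With Step~2, this gives the first assertion.

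Now apply Lemma~\ref{L:touch1} or Lemma~\ref{L:touch2} with $y=x'$. Case (ii) of Lemma~\ref{L:touch1} is excluded because $\bar x\in M_x$, and case (iii) is excluded by \eqref{eq:side}. So the words in question at $p$ are over $M_x\cap N_{x'}=M_x\cap M_{x'}$. The same holds at $q$.

\medskip\noindent
\textbf{Step 4.} \textit{We have $K=\{x,x'\}$.}

Let $I=K\setminus\{x,x'\}$, which is contained in $M_x\cap M_{x'}$ by Step~3. By symmetry, assume that $K_p$ contains a letter $c\ne x$. If $x$ were of the first kind, we would have $K_p=\{u,v\}$ and $x'\notin\{u,v\}$. As $x$ is absorbing for $x'$, this would contradict Lemma~\ref{L:swap}. So $x=e$ is of the second kind and $c\in\{u,v\}$. By Step~3, $u,v\in M_{x'}$. Let $\tau_1,\tau_2$ be given by Lemma~\ref{L:tau} for $y=x'$ and $c$.

Put $T=\delta_{x'}(W)$ if $x'$ is of the first kind, and $T=\delta_{x'}(W\gamma')$ otherwise. By Property~\ref{P:Xp} and Step~3, $T$ is a word over $M_x\cap M_{x'}$ that contains $z$. The height $\rho[p]$ is a test at $\{c\}$. The quantity $\rho[q]$ in the first case, and $\rho[q]+\rho(\gamma')$ in the second, is a test at $\{x'\}$. So $\rho(T)$ is a test at $K$, by \eqref{eq:W}.

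Consider the tests $\rho(T)$ and $\rho(a)$, $a\in I$. The forms $\rho_{x,a}$, $a\in I\cup\{z\}$, are independent on them, while $\tau_1$ and $\tau_2$ vanish on them. So $V$ has rank at least $\#(I\cup\{z\})+2=\#(K\cup\{z\})$ on the tests at $K$, a contradiction.

\medskip\noindent
\textbf{Step 5.} \textit{Conclusion.}

By Lemma~\ref{L:basic}(\ref{B:two}), $S=\{x,x',z\}$ and $z$ touches both $x$ and $x'$. The letter $z$ is an anchor for all letters of $X\setminus S$. It thus suffices to show that $V$ has rank at least $3$ on the tests allowed by Lemma~\ref{L:rank}, which include the differences of heights before two occurrences of $z$.

If $z$ does not occur in the $x$-block of $x'$, then $\rho_{x,z}$ vanishes on the tests at $\{x'\}$ but not on those at $\{x\}$. As $V$ has rank at least $2$ on the tests at $\{x'\}$, we are done. So we may assume that $x'\prec z$, and symmetrically that $x\prec z$. By \eqref{eq:min}, neither $x$ nor $x'$ occurs in $W$. Apply Lemmas~\ref{L:touch1} and~\ref{L:touch2} with $y=z$. Cases (ii) and (iii) do not occur, as $z\notin K$ and $z\notin E$. With Property~\ref{P:Xp}, we get $\al(W)\subseteq N_z$.

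If $x$ is of the second kind and $z\in\{u,v\}$, then Property~\ref{P:t} with $c=z$, together with the test $\rho(x)$, gives rank $3$. So we may exclude this situation and its mirror.

Then $z$ does not overrun $p$. Indeed it would be of the first kind, so $x$ would be of the first kind too, $u$ and $v$ would be swapped, and $z$ would belong to $K$. Symmetrically $z$ does not overrun $q$. Thus $H_z[p]\ge0\ge H_z[q]$, whereas $H_z[q]-H_z[p]=\Psi(\delta_z(W))$ by \eqref{eq:W}. Hence
$$W\in z^+\qquad\mbox{and}\qquad H_z[p]=H_z[q]=0 .$$
In particular $v=v'=z$, so both leaders are of the first kind, and $\rho[p]$ and $\rho[q]$ are tests at $K$.

Both forms $\rho_{x,z}$ and $\rho_{x',z}$ satisfy $\rho[q]-\rho[p]=|W|$. Their heights before $i_1$ are respectively negative and nonnegative, so their heights at $p$ differ. They are therefore independent on the two tests $\rho[p]$ and $\rho[q]$. These two tests vanish on $\cR_z$, and the test $\rho(x)$ does not. So the rank is at least $3$, which is the required contradiction.

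\subsection{When a letter is stray}

By symmetry, assume that $e$ is stray. The leader $c$ of $p$ is then of the first kind, and $K_p\subseteq\{u,v\}\subseteq M_e$. Let $\beta$ be the remainder of $c$ at $p$. It contains $z$, while $t_c$ does not, since $z$ is an $e$-anchor. As $t_c$ does not contain $c$ either, it is a prefix of $\beta$.

\medskip\noindent
\textbf{Step 1.} \textit{Some letter $y\in X\setminus\{e,u,v\}$ touches $c$. For each such letter, $\al(\beta)\subseteq N_y$ and $u,v\in M_y$.}

Consider the three tests $\rho(c)$, $\rho(t_c)$ and $\rho[p]$ at $\{c\}$. On them, the forms $\rho_{e,c}$, $\rho_{e,\bar c}$ and $\rho_{c,z}$ take values
$$(1,0,*),\qquad (0,>0,*),\qquad (0,0,<0).$$
So $\#S(\{c\})\ge4$ by Lemma~\ref{L:rank}, and $y$ exists. By Lemma~\ref{L:touch1}, $\al(\beta)\subseteq N_y$. Hence $\bar c\in M_y$ and $\rho_{y,\bar c}(t_c)>0$. By Property~\ref{P:t}, $c$ is not a $y$-anchor, so $c\in M_y$.

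For such a letter $y$, let $U_y$ be the span of $\cR_e$ and of the forms $\tau_1,\tau_2$ given by Lemma~\ref{L:tau} for $y$ and $c$. On the tests $\rho(a)$, $a\in K_p$, the space $\cR_e$ has rank $\#K_p$ and the forms $\tau_1,\tau_2$ vanish. Hence
\begin{equation}\label{eq:U}
U_y \mbox{ has rank at least } \#K_p+2 \mbox{ on the tests at } K_p.
\end{equation}

\noindent
\textbf{Step 2.} \textit{The letter $e$ touches no letter of $K_q$. In particular $K_q\cap\{e,u,v\}=\emptyset$.}

The remainder at $q$ of a letter of $X_q$ contains the $e$-anchor $z$. So if $e$ touched this letter, we would be in case (ii) or (iii) of the mirror of Lemma~\ref{L:touch1}; the mirror of Lemma~\ref{L:touch2} has no exceptional case. Case (ii) is impossible because it gives $e\in Z$ by Lemma~\ref{L:swap}, and case (iii) is impossible by \eqref{eq:side}. Lemma~\ref{L:swap} extends the conclusion from $X_q$ to $K_q$.

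\medskip\noindent
\textbf{Step 3.} \textit{Conclusion.}

Let $\sigma=1$ if $f$ is stray, and $\sigma=0$ otherwise. Let $\theta=1$ if $z\in S\setminus K$, and $\theta=0$ otherwise. By Lemma~\ref{L:S},
\begin{equation}\label{eq:size}
\#S\le\#K_p+\#K_q+1+\sigma+\theta .
\end{equation}
We show that $V$ has rank at least $\#S$ on the tests at $K$, contrary to Lemma~\ref{L:rank}. If $K_q=\emptyset$, then $\sigma=0$ and \eqref{eq:U} suffices. Otherwise let $x'$ be the leader of $q$. By Step~2, $x'\notin\{e,u,v\}$. We distinguish three cases.

\medskip

\textit{Case $\sigma=\theta=1$.} The letter $z$ is an anchor for both $e$ and $f$, so it is none of $e,u,v,f,u',v'$. Hence it overruns neither $p$ nor $q$. Suppose that it touches both $c$ and $x'$. Then Step~1 and its mirror, with Property~\ref{P:Xp}, give $\al(W)\subseteq N_z$. So $\Psi(\delta_z(W))=H_z[q]-H_z[p]\le0$. This gives $W\in z^+$ and $v=z$, which is false.

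By Lemma~\ref{L:swap}, and since the situation is symmetric, we may thus assume that $z$ touches $c$ and no letter of $K_q$. With Step~2, the tests at $K_q$ then vanish on $U_z$. On these tests $V$ has rank at least $\#K_q+1$, by Lemma~\ref{L:leader}. With \eqref{eq:U}, the total rank is at least $\#K_p+\#K_q+3\ge\#S$.

\medskip

\textit{Case $\sigma+\theta\le1$, and $x'$ does not touch $c$.} By Lemma~\ref{L:swap}, the tests at $K_p$ vanish on $\cR_{x'}$. By \eqref{eq:U} and Lemma~\ref{L:leader}, the total rank is at least
$$\#K_p+2+\#((K_q\setminus\{x'\})\cup\{z\}).$$
If $z\notin K_q$, this equals $\#K_p+\#K_q+2\ge\#S$. If $z\in K_q$, it equals $\#K_p+\#K_q+1$. But then $\theta=0$. Also $\sigma=0$, since a stray letter $f$ satisfies $K_q\subseteq M_f$ and $z\notin M_f$. So \eqref{eq:size} again shows that the rank is at least $\#S$.

\medskip

\textit{Case $\sigma+\theta\le1$, and $x'$ touches $c$.} By Step~1, $K\setminus\{x'\}\subseteq M_{x'}$. With Lemma~\ref{L:basic}(\ref{B:two}), it follows that $V$ has rank $\#K$ on the tests $\rho(a)$, $a\in K$. No letter of $K$ is absorbing for $x'$, and by Step~2 none is absorbing for $e$. So these tests vanish on the forms $\tau_1,\tau_2$ given by Lemma~\ref{L:tau} for $y=x'$ and $c$. The total rank is at least $\#K+2=\#K_p+\#K_q+2\ge\#S$.

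\medskip

This ends the proof of Proposition~\ref{P:dim}, and so of Theorem~\ref{T:main}. \qed

\section{\label{sec:conclusion}Final remarks}

Theorem~\ref{T:main} cannot guarantee two primitive heirs. Example~\ref{E:small} has only one, and so has the word $12345\,21354$. This word and its heir $1245\,2154$ have no repeated factor of length two, so they are primitive. Each of the four other heirs has a reduction whose only block of length two is $23$, $13$, $35$ or $34$.

One may also try to strengthen the conclusion. If $\delta_x$ is the only morphism that maps $w$ to $\delta_x(w)$, then $\delta_x(w)$ is primitive. However a primitive word need not have such a letter $x$. For $w=1245\,2154$, the morphism that maps $1$ to $2$, erases $2$ and fixes the other letters sends $w$ to $\delta_1(w)$, and the other three letters behave in the same way.

Finally, our proof does not point to the letter that should be erased. Such a letter can of course be found by running the algorithm of \cite{KRRW} on each heir. Can it be found in time linear in $|w|$, independently of the size of the alphabet? And can one describe the primitive words that have exactly one primitive heir?

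\end{document}
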